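\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,tikz-cd}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Hh}{\mathbb H}
\newcommand{\cO}{\mathcal O}
\newcommand{\hO}{\widehat{\mathcal O}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\GK}{\mathscr G_K}
\newcommand{\Cont}{\mathscr C^0}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\LC}{LC}
\DeclareMathOperator{\res}{res}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
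\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Drinfeld spaces and Kummer theory]{The $p$-adic pro-\'etale cohomology of Drinfeld spaces\\ via Kummer theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Colmez--Dospinescu--Nizio\l{} on the geometric $p$-adic pro-\'etale cohomology of Drinfeld's symmetric spaces, including its topology and its group actions. Forgetting a coordinate makes each Drinfeld space a family of curves over the previous one. We apply Kummer theory to this family and argue by induction on the dimension. The only input from $p$-adic Hodge theory is the cohomology of the completed structure sheaf.
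\end{abstract}

\maketitle
\tableofcontents

\section{\textbf{Introduction}}

Throughout, $K$ is a finite extension of $\Q_p$, $C$ is the completion of an algebraic closure of $K$, and $\GK$ is the absolute Galois group of $K$. For $d\ge 0$, the Drinfeld space $\Hh^d_K$ is the complement of all $K$-rational hyperplanes in the analytic projective space $\mathbb P^d_K$. The group $G=\GL_{d+1}(K)$ acts on it.

\subsection{Background and earlier proofs}

Schneider--Stuhler \cite{SS} expressed the de Rham and $\ell$-adic cohomology of $\Hh^d$, for $\ell\ne p$, through the generalized Steinberg representations $\Sp_i$ of $G$ (recalled in \S\ref{steinberg}). Their method needs the open disc to be acyclic, which is false for pro-\'etale cohomology with coefficients in $\Q_p$.

The $p$-adic case was settled by Colmez--Dospinescu--Nizio\l{} \cite{CDN}, who used a semistable model, syntomic cohomology and Hyodo--Kato cohomology. Their comparison theorem now holds for all smooth Stein spaces, \cite{CN}, \cite{Bos2}. Two further proofs build on computations of Le Bras \cite{LB} with period sheaves. Orlik \cite{Orl} reduces to products of discs and punctured discs by means of a complex on the boundary of $\Hh^d$, and obtains the result without the topology. Bosco \cite{Bos1} obtains the full result from the sequence $0\to\Q_p\to\mathbb B_e\to\mathbb B_{\rm dR}/\mathbb B^+_{\rm dR}\to0$. He uses the Poincar\'e lemma for $\cO\mathbb B_{\rm dR}$, the d\'ecalage functor and solid functional analysis, and he extends the method of \cite{SS} to the cohomology of $\mathbb B_e$ and $\mathbb B_{\rm dR}$.

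\subsection{Main result}

We reprove the theorem in the form given in the last section of \cite{Bos1}.

\begin{theorem}[Colmez--Dospinescu--Nizio\l]\label{main}
Let $d\ge1$ and $i\ge0$. There is a commutative diagram of $G\times\GK$-Fr\'echet spaces over $\Q_p$
\[
\begin{tikzcd}[column sep=small]
0\ar[r]&\Omega^{i-1}(\Hh^d_C)/\ker\dd\ar[r]\ar[d,equal]&H^i_{\text{\rm pro\'et}}(\Hh^d_C,\Q_p(i))\ar[r]\ar[d,"h"]&\Sp_i(\Q_p)^*\ar[r]\ar[d]&0\\
0\ar[r]&\Omega^{i-1}(\Hh^d_C)/\ker\dd\ar[r,"\dd"]&\Omega^i(\Hh^d_C)^{\dd=0}\ar[r]&\Sp_i(K)^*\widehat\otimes_KC\ar[r]&0
\end{tikzcd}
\]
whose rows are strictly exact and whose vertical maps are closed embeddings. Here $(-)^*$ is the weak dual, and $h$ is induced by $\Q_p\to\hO$.
\end{theorem}

\begin{rem}\label{topology}
As in \cite{Bos1}, the topology on cohomology is its condensed structure, that is, the sheaf on profinite sets attached to $T\mapsto H^i_{\text{pro\'et}}(\Hh^d_C\times T,\Q_p(i))$. We show that this functor is $T\mapsto\Cont(T,P^i)$ for a closed subspace $P^i$ of $\Omega^i(\Hh^d_C)$. For this it is enough to carry $T$ along as a parameter.
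\end{rem}

\subsection{Outline of the argument}

The cohomology of $\hO$ on $\Hh^d_C$ is the algebra of differential forms, so $h$ turns a pro-\'etale class into a form. For formal reasons, its image $P^i$ lies between the exact forms and the closed forms. We prove three more things:
\begin{enumerate}[(a)]
\item $h$ is injective;
\item $P^i$ is closed;
\item one particular iterated residue maps $P^i$ onto $\Q_p$.
\end{enumerate}
These suffice. Indeed, the image of $P^i$ in de Rham cohomology is then a closed $G$-stable $\Q_p$-subspace. Since $\Sp_i$ is absolutely irreducible, (c) forces it to be a scalar multiple of $\Sp_i(\Q_p)^*$.

To prove (a)--(c) we forget the last coordinate. The fibres of $\Hh^d\to\Hh^{d-1}$ are affine lines with a copy of $K^d$ removed, hence increasing unions of discs with holes. On such a curve, Kummer theory identifies $H^1(\Q_p(1))$ with the $1$-forms whose residues lie in $\Q_p$. The induction step is a comparison of the Leray spectral sequences of $\Q_p$ and $\hO$, which have two rows each.

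\begin{rem}
Apart from the foundations in \S\ref{conventions}, we quote four results:
\begin{itemize}
\item the Hodge--Tate isomorphism in degree one (Fact \ref{scholze});
\item the classical theory of a disc with holes over a field (Fact \ref{classical});
\item the de Rham cohomology of $\Hh^d_K$ (Fact \ref{SS}), which is the lower row of the diagram;
\item the irreducibility of $\Sp_i$ (Fact \ref{irred}).
\end{itemize}
Nothing from \cite{CDN}, \cite{Orl} or \cite{Bos1} is used. In particular we need no formal model, no syntomic or Hyodo--Kato cohomology, no cohomology of $\mathbb B_e$ or $\mathbb B_{\rm dR}$, and no solid modules. The price is generality: the argument gives no comparison theorem for arbitrary Stein spaces.
\end{rem}

\begin{rem}
Several ingredients are borrowed. Kummer theory was applied to $\Hh^1$ by Drinfeld (see \cite[\S1.1]{CDN} and \cite{FvdP}), and to the pro-\'etale cohomology of the affine line by Le Bras \cite[\S3.1]{LB}. Computing the cohomology of a hyperplane complement by forgetting coordinates is Arnold's method \cite{Arn}; see also \cite{FR}. In rigid geometry, induction along families of curves goes back to van der Put \cite{vdP}. The material of \S\ref{HT} is known; cf.\ \cite{Sch1}, \cite{Heu2} for Lemma \ref{forms}, and \cite{Heu1}, \cite{EGN} for the boundary map $\delta$. To our knowledge, the new points are the relative computation in Proposition \ref{relative} and the deduction of Theorem \ref{main} from it.
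\end{rem}

\subsection{Leitfaden}

The map $h$ is set up in \S\ref{HT}. The fibration is studied in \S\ref{fibres}, and the induction is carried out in \S\ref{induction}. Theorem \ref{main} is proved in \S\ref{conclusion}.

\subsection{Notation and conventions}\label{conventions}

Cohomology and direct images are taken on the quasi-pro-\'etale site of the associated diamond, with a fixed cut-off cardinal. We use the following standard properties, \cite[\S\S7, 8, 14]{Sch3}, \cite[\S3.1]{BS}.

The completed structure sheaf $\hO$ is acyclic on affinoid perfectoid spaces. Countable products of sheaves are exact, so they commute with cohomology. On affinoids, cohomology with finite coefficients is \'etale cohomology and turns cofiltered limits into colimits, and $R\Gamma(-,\Q_p)=(R\varprojlim_m R\Gamma(-,\Z/p^m))[1/p]$.

Strictly totally disconnected perfectoid spaces $S$ form a basis of the site, and $\Z_p$ and $\Q_p$ are acyclic on them. The component of $S$ indexed by $s$ in the profinite set $\pi_0(S)$ is $\Spa(C_s,C_s^+)$, where $C_s$ is algebraically closed and $\cO(S)\to C_s$ has dense image. For $f\in\cO(S)$, the function $s\mapsto|f(s)|$ is continuous.

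We compute the cohomology of an increasing union of affinoids by the Milnor sequence. Recall that $\varprojlim^1$ vanishes on a tower of Banach spaces whose transition maps have dense image.

The Kummer class of a unit $u$ in $H^1(-,\Z_p(1))$ is written $\kappa(u)$, as are its images with other coefficients. A unit $v$ is \emph{principal} if $v-1$ is topologically nilpotent.

\section{\textbf{The Hodge--Tate map}}\label{HT}

This section defines $h$ and locates its image between exact and closed forms. We fix an affinoid perfectoid space $S$ over $C$. Differential forms are relative to $S$.

\subsection{Toric domains}

\begin{df}
A \emph{toric affinoid} over $S$ is a rational subset of a polyannulus
\[
\{|p^e|\le|z_j|\le|p^{-e}|,\ 1\le j\le m\}\subset\mathbb A^m_S.
\]
A \emph{toric domain} is the union $U$ of an increasing sequence of toric affinoids $U_n\subset\mathbb A^m_S$ such that $\cO(U)$ has dense image in each $\cO(U_n)$.
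\end{df}

\begin{example}\label{drinfeldtoric}
Use coordinates $(z_0:\dots:z_d)$ with $z_0=1$. Then $\Hh^d_C$ is the union of the affinoids defined by $|\ell(z)|\ge|p^nz_j|$ for all $j$ and all unimodular $\ell\in(\cO_K^{d+1})^*$; only $\ell$ modulo $p^{n+1}$ matters. On each of them, the $z_j$ and the $1/\ell(z)$ generate a dense algebra of functions. So for every profinite set $T$, the space $\Hh^d_C\times T$ is a toric domain over $\Spa(C,\cO_C)\times T$, and $\Omega^i(\Hh^d_C\times T)=\Cont(T,\Omega^i(\Hh^d_C))$.
\end{example}

\begin{fact}[{\cite[Proposition 3.23, Lemma 3.24]{Sch2}}]\label{scholze}
Let $U$ be a smooth affinoid over a complete algebraically closed extension of $\Q_p$. There is an $\cO(U)$-linear isomorphism $H^1(U,\hO(1))\cong\Omega^1(U)$ that sends $\kappa(u)$ to $\dlog u$ for every unit $u$.
\end{fact}

\begin{lemma}\label{forms}
Let $U$ be a toric domain over $S$. There is a unique isomorphism of graded $\cO(U)$-algebras
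\[
\bigoplus\nolimits_iH^i(U,\hO(i))\cong\bigoplus\nolimits_i\Omega^i(U)
\]
that sends $\kappa(u)$ to $\dlog u$ for every unit $u$. If $U$ is a toric affinoid, the supremum norm defines the topology of $\cO(U)$.
\end{lemma}

\begin{proof}
By the Milnor sequence we may assume that $U$ is a toric affinoid. Extracting all $p$-power roots of the $z_j$ gives an affinoid perfectoid torsor $\widetilde U\to U$ under $\Gamma=\Z_p(1)^m$, and
\[
\cO(\widetilde U)=\widehat{\bigoplus}_{\alpha\in(\Z[1/p]\cap[0,1))^m}\ \cO(U)\,z^\alpha .
\]
For a polyannulus this is read off from Laurent expansions, and it is preserved by rational localization. The assertion on the norm follows, as perfectoid algebras are uniform.

The cohomology of $\hO$ on $U$ is the continuous cohomology of $\Gamma$ in $\cO(\widetilde U)$. Group the summands with $\alpha\ne0$ by the first $j$ such that $\alpha_j\neq0$. On the $j$-th group, a generator $\gamma_j$ of the $j$-th factor of $\Gamma$ acts through roots of unity $\zeta\ne1$. Since $|\zeta-1|\ge|p|$, the operator $\gamma_j-1$ has a continuous inverse there, so these groups have no cohomology. The summand $\alpha=0$ contributes the exterior algebra over $\cO(U)$ on $\kappa(z_1),\dots,\kappa(z_m)$.

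We must therefore define the isomorphism by $\kappa(z_j)\mapsto\dlog z_j$. It commutes with base change in $S$. So the formula for a general unit can be checked on the fibres over rank one geometric points of $S$, where it follows from Fact \ref{scholze}.
\end{proof}

The formula for units shows that this identification commutes with pullbacks. For $\Hh^d_C$, it is in particular $G\times\GK$-equivariant.

\begin{df}
Let $h:H^i(U,\Q_p(i))\to H^i(U,\hO(i))=\Omega^i(U)$ be induced by $\Q_p\to\hO$. We write $P^i(U)$ for its image.
\end{df}

\subsection{The logarithm}

The logarithm gives an exact sequence of sheaves of $\Q_p$-modules (see \cite[\S2.3]{LB})
\[
0\to\Q_p(1)\to\varprojlim_{x\mapsto x^p}(1+\hO^{\circ\circ})\xrightarrow{(x_n)\mapsto\log x_0}\hO\to0.
\]
Let $\delta:\Omega^i(U)\to H^{i+1}(U,\Q_p(i+1))$ be its boundary map. Comparison with the Kummer sequence gives
\begin{equation}\label{deltalog}
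\delta(\log v)=\kappa(v)\qquad\text{for every principal unit }v.
\end{equation}

\begin{lemma}\label{sandwich}
On a toric domain $U$ we have $h\delta=\dd$ and $\delta h=0$. Consequently
\[
\dd\Omega^{i-1}(U)\subset P^i(U)\subset\Omega^i(U)^{\dd=0}.
\]
\end{lemma}

\begin{proof}
We have $\delta(\omega\wedge h(c))=\delta(\omega)\cup c$ for $c\in H^j(U,\Q_p(j))$. Now $\delta(1)$ comes from $H^1(\Spa(C,\cO_C),\Q_p(1))=0$, so $\delta h=0$. Taking for $c$ a product of classes $\kappa(z_j)$, we see that it is enough to check $h\delta=\dd$ on a function $f$. We may do so on a toric affinoid. There $v=\exp(p^kf)$ is a principal unit for large $k$, and $h\delta(f)=p^{-k}\dlog v=\dd f$ by \eqref{deltalog}. The inclusions follow from $\dd=h\delta$ and $\dd h=h\delta h=0$.
\end{proof}

\section{\textbf{Kummer theory along the fibres}}\label{fibres}

Here we compute the direct images of $\Q_p$ and $\hO$ under the projection $\Hh^d\to\Hh^{d-1}$.

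\subsection{The fibration}

\begin{notation}\label{XY}
Fix $d\ge1$ and a profinite set $T$. Let
\[
\pi:X=\Hh^d_C\times T\longrightarrow Y=\Hh^{d-1}_C\times T
\]
be the map that forgets $w:=z_d$. For $a\in K^d$ put $\ell_a=a_0+a_1z_1+\dots+a_{d-1}z_{d-1}$; this is a unit on $Y$ if $a\ne0$. Then $X$ is the complement in $\mathbb A^1_Y$ of all the sections $w=\ell_a$.

Let $L$ be the group of compactly supported locally constant functions $K^d\to\Z$. Put
\[
\cA=\pi_*\hO,\qquad\cR=R^1\pi_*\Q_p(1),\qquad\cW=R^1\pi_*\hO(1).
\]
\end{notation}

\begin{prop}\label{relative}\
\begin{enumerate}[(i)]
\item We have $\pi_*\Q_p=\Q_p$, and $R^j\pi_*\Q_p=R^j\pi_*\hO=0$ for $j\ge2$. The $\cA$-module $\cW$ is free with basis $\dlog w$.
\item There is a commutative diagram of sheaves on $Y$ with exact rows
\[
\begin{tikzcd}
0\ar[r]&\cA/\hO\ar[r,"\delta"]\ar[d,equal]&\cR\ar[r]\ar[d,"h"]&\Hom(L,\Q_p)\ar[r]\ar[d]&0\\
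0\ar[r]&\cA/\hO\ar[r,"\dd"]&\cW\ar[r,"\res"]&\Hom(L,\hO)\ar[r]&0.
\end{tikzcd}
\]
The lower row is $\hO$-linear, and $\res(\dlog(w-\ell_a))$ is evaluation at $a$.
\end{enumerate}
\end{prop}

The proof occupies the rest of the section.

\subsection{Discs with holes}

\begin{df}
A strictly totally disconnected space $S$ in the site of $Y$ is \emph{small} if there are $\rho\in C^\times$ and an $\cO_K$-lattice $\Lambda\subset K^d$ such that, for all $s\in\pi_0(S)$,
\begin{equation}\label{small}
|\ell_a(s)|<|\rho|\ \text{ if }a\in\Lambda,\qquad|\ell_a(s)|>|\rho|\ \text{ if }a\notin\Lambda.
\end{equation}
\end{df}

Small spaces form a basis of the site. Indeed, let $S$ be strictly totally disconnected and $s\in\pi_0(S)$. Then $a\mapsto|\ell_a(s)|$ is a norm on $K^d$, so it has finitely many non-zero values modulo $p^\Z$. Choose $\rho$ such that $|\rho|$ is not a value, and define $\Lambda$ by \eqref{small} at $s$. The conditions \eqref{small} need only be tested on a basis of $\Lambda$ and on representatives of the non-zero classes in $p^{-1}\Lambda/\Lambda$. Hence they hold on a clopen neighbourhood of $s$.

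Fix a small $S$, with $\rho$ and $\Lambda$, and put $X_S=X\times_YS$. For $n\ge1$ choose a set $A_n\ni0$ of representatives of $p^{-n}\Lambda/p^n\Lambda$. Define
\[
D_n=\{|w|\le|p^{-n}\rho|,\ \ |w-\ell_a|\ge|p^n\rho|\text{ for }a\in A_n\}\subset\mathbb A^1_S.
\]
This is a toric affinoid over $S$. By \eqref{small}, each fibre is a closed disc from which disjoint open discs, indexed by $A_n$, have been removed. Again by \eqref{small}, for each $b\in K^d$ there is a principal unit $v$ on $D_n$ such that
\begin{equation}\label{move}
w-\ell_b=\begin{cases}(w-\ell_a)\,v&\text{if }b\in a+p^n\Lambda\text{ with }a\in A_n,\\ -\ell_b\,v&\text{if }b\notin p^{-n}\Lambda.\end{cases}
\end{equation}
Thus $|w-\ell_b|\ge|p^n\rho|$ on $D_n$ for all $b$, and $D_n\subset D_{n+1}\subset X_S$. At a rank one point of $X_S$, the function $b\mapsto|w-\ell_b|$ is continuous, positive and proper, so it has a positive minimum. Therefore $X_S=\bigcup_nD_n$.

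The \emph{parameters} of $D_n$ are the functions
\[
x_\infty=p^nw/\rho,\qquad x_a=p^n\rho/(w-\ell_a)\quad(a\in A_n).
\]
They are bounded by $1$ on $D_n$. All the convergence arguments below rest on the following consequence of the inequalities above:
\begin{equation}\label{shrink}
\text{the parameters of $D_{n+1}$ are bounded by $|p|$ on $D_n$.}
\end{equation}

\begin{fact}\label{classical}
Let $D$ be the fibre of $D_n$ over a component $\Spa(C_s,C_s^+)$ of $S$, and let $\|\cdot\|$ be the supremum norm.
\begin{enumerate}[(i)]
\item The functions $1$ and $x_a^k$, for $a\in A_n\cup\{\infty\}$ and $k\ge1$, form an orthonormal basis of $\cO(D)$.
\item Every unit on $D$ is of the form $\lambda(1+g)\prod_{a\in A_n}(w-\ell_a)^{m_a}$, where $\lambda\in C_s^\times$, $m_a\in\Z$, $\|g\|<1$, and $g$ has no constant term in this basis.
\item We have $H^0(D,\mu_p)=\mu_p(C_s)$, $H^1(D,\mu_p)=\cO(D)^\times/p$, and $H^j(D,\mu_p)=0$ for $j\ge2$.
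\end{enumerate}
\end{fact}

Parts (i) and (ii) are the additive and multiplicative Mittag-Leffler decompositions, \cite[Chapter 2]{FvdP}. Part (iii) is Kummer theory for affinoid curves, \cite[\S6.1]{Ber}, given that $\cO(D)$ is a principal ideal domain, \cite[Chapter 2]{FvdP}. The ring $C_s^+$ plays no role, because these groups are those of $\operatorname{Spec}\cO(D)$, \cite[Corollary 3.2.2]{Hub}.

By partial fractions, the $\cO(S)$-linear combinations of $1$ and the $x_a^k$ are dense in $\cO(D_n)$. By (i), the supremum norm of such a combination is the largest norm of a coefficient. So every $f\in\cO(D_n)$ has a unique expansion
\begin{equation}\label{expansion}
f=c_0+\sum_{a\in A_n\cup\{\infty\}}\ \sum_{k\ge1}c_{a,k}\,x_a^k,\qquad c_0,\,c_{a,k}\in\cO(S),\quad c_{a,k}\to0,
\end{equation}
with the same formula for $\|f\|$. The parameters are functions on $X_S$, so $X_S$ is a toric domain over $S$.

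The next two lemmas describe forms and pro-\'etale classes in parallel terms.

\begin{lemma}\label{dRlemma}
The restriction to $D_n$ of any $\omega\in\Omega^1(D_{n+1})$ can be written as
\begin{equation}\label{dRshape}
\dd f+\sum_{a\in A_n}m_a\dlog(w-\ell_a),\qquad f\in\cO(D_n),\quad m_a\in\cO(S).
\end{equation}
An expression \eqref{dRshape} vanishes if and only if $f\in\cO(S)$ and all $m_a$ vanish.
\end{lemma}

\begin{proof}
Expand $\omega/\dd w$ in the parameters of $D_{n+1}$. The linear terms in $x_b$, for $b\ne\infty$, give multiples of $\dlog(w-\ell_b)$, which have the required shape by \eqref{move}. The other terms can be integrated one by one, and the resulting series converges on $D_n$ by \eqref{shrink}. For the last assertion, differentiate \eqref{expansion}: the result has no linear term in $x_a$ for $a\in A_n$, and it vanishes only if $f=c_0$.
\end{proof}

\begin{lemma}\label{kummer}
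We have $H^0(D_n,\Q_p)=\Q_p(S)$ and $H^j(D_n,\Q_p)=0$ for $j\ge2$. The restriction to $D_n$ of any $c\in H^1(D_{n+1},\Q_p(1))$ can be written as
\begin{equation}\label{etshape}
\delta f+\sum_{a\in A_n}m_a\,\kappa(w-\ell_a),\qquad f\in\cO(D_n),\quad m_a\in\Q_p(S).
\end{equation}
An expression \eqref{etshape} vanishes if and only if $f\in\cO(S)$ and all $m_a$ vanish.
\end{lemma}

\begin{proof}
As $S'$ runs through the clopen subsets of $S$, the groups $H^j(D_n\times_SS',\mu_p)$ form a sheaf on $\pi_0(S)$. Its stalks are the groups in Fact \ref{classical}(iii). Hence $H^0(D_n,\mu_p)=\mu_p(S)$ and $H^j(D_n,\mu_p)=0$ for $j\ge2$. By d\'evissage the same holds for $\mu_{p^m}$, and the towers $(H^j(D_n,\mu_{p^m}))_m$ have surjective transition maps. So
\[
H^j(D_n,\Z_p(1))=\varprojlim\nolimits_mH^j(D_n,\mu_{p^m}).
\]
This proves the first assertion, and shows that $H^1(D_n,\Z_p(1))$ is $p$-adically separated.

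Call a unit on $D_{n+1}$ \emph{standard} if it is of the form $(1+g)\prod_{b\in A_{n+1}}(w-\ell_b)^{m_b}$, where the $m_b:\pi_0(S)\to\Z$ are locally constant, $\|g\|<1$, and $g$ has no constant term. We claim that each class in $H^1(D_{n+1},\mu_p)$ is the Kummer class of a standard unit. On the fibre over $s$ this holds by Fact \ref{classical}, as $C_s^\times$ is divisible. Changing $g$ by a function of norm at most $|p|^3$ multiplies the unit by a $p$-th power. So we may take for $g$ a finite sum with coefficients coming from $\cO(S)$. Over a small enough clopen neighbourhood of $s$, the same formula defines a standard unit representing the given class. A finite clopen partition of $S$ proves the claim.

Now let $c$ be as in the statement. We may assume that it comes from $H^1(D_{n+1},\Z_p(1))$, and we work in that group. Applying the claim repeatedly, we find standard units $u_k=(1+g_k)\prod_b(w-\ell_b)^{m_{b,k}}$ such that
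\[
c\equiv\sum\nolimits_{k<r}p^k\kappa(u_k)\pmod{p^r}\qquad\text{for all }r\ge0.
\]
By \eqref{shrink} we have $\|g_k\|\le|p|$ on $D_n$. So the products $v_r=\prod_{k\ge r}(1+g_k)^{p^{k-r}}$ converge to principal units on $D_n$, and $v_0=v_r^{p^r}\prod_{k<r}(1+g_k)^{p^k}$. Put $m_b=\sum_kp^km_{b,k}\in\Z_p(S)$. Then
\[
c|_{D_n}=\kappa(v_0)+\sum\nolimits_{b\in A_{n+1}}m_b\,\kappa(w-\ell_b),
\]
because the two sides agree modulo every $p^r$. This has the shape \eqref{etshape} by \eqref{move} and \eqref{deltalog}, since $\kappa(-\ell_b)\in H^1(S,\Z_p(1))=0$ for $b\ne0$.

Finally, $h$ sends \eqref{etshape} to \eqref{dRshape}, and $\delta$ kills $\cO(S)$ because $H^1(S,\Q_p(1))=0$. So the last assertion follows from Lemma \ref{dRlemma}.
\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Proposition \ref{relative}]
It suffices to compute the cohomology of $X_S$ for small $S$, naturally in $S$. The assertions on $\hO$ in (i) follow from Lemma \ref{forms}, which also gives $\cA(S)=\cO(X_S)$.

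Let $L_n\subset L$ be the group of functions on $p^{-n}\Lambda/p^n\Lambda$. It is a direct summand of $L_{n+1}$, and $L=\bigcup_nL_n$; in particular $L$ is free of countable rank. Let $\cB$ be $\hO$ or $\Q_p$, and let $F_n\subset H^1(D_n,\cB(1))$ be the group of elements \eqref{dRshape} or \eqref{etshape}, respectively. Lemmas \ref{dRlemma} and \ref{kummer} give exact sequences
\[
0\to\cO(D_n)/\cO(S)\to F_n\to\Hom(L_n,\cB(S))\to0,
\]
compatible with $h$, in which an element of $F_n$ is sent to $\phi\mapsto\sum_am_a\phi(a)$. By \eqref{move}, this formula remains valid if the sum in \eqref{dRshape} or \eqref{etshape} runs over any finite subset of $K^d$. So the sequences are compatible as $n$ varies.

Both outer towers have vanishing $\varprojlim^1$: the first is a quotient of $(\cO(D_n))_n$, and the second has surjective transition maps. Hence $\varprojlim^1F_n=0$. By the two lemmas, the restriction map $H^1(D_{n+1},\cB(1))\to H^1(D_n,\cB(1))$ lands in $F_n$. So the towers $(F_n)_n$ and $(H^1(D_n,\cB(1)))_n$ have the same $\varprojlim$ and $\varprojlim^1$. The Milnor sequence now gives $H^0(X_S,\Q_p)=\Q_p(S)$, the vanishing of $H^j(X_S,\Q_p)$ for $j\ge2$, and exact sequences
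\[
0\to\cO(X_S)/\cO(S)\to H^1(X_S,\cB(1))\to\Hom(L,\cB(S))\to0.
\]
The last map does not depend on $\rho$, $\Lambda$ or the $A_n$. Indeed, the exhaustions given by two choices are cofinal in each other, and for a given $\phi$ both maps are computed by the formula $\sum_am_a\phi(a)$ on any large enough affinoid. The sequences are therefore natural in $S$, and (ii) follows by sheafification.
\end{proof}

\section{\textbf{Induction on the dimension}}\label{induction}

We now prove the statements (a)--(c) of the introduction. We keep Notation \ref{XY}. Tate twists are trivial over $C$, so they do not affect the injectivity of a map on cohomology.

\subsection{The two Leray spectral sequences}

\begin{notation}
Let $N^i\subset\Omega^i(X)$ be the module of forms that do not involve $\dd w$. Thus
\[
\Omega^i(Y)\subset N^i=\cO(X)\otimes_{\cO(Y)}\Omega^i(Y),\qquad\Omega^i(X)=N^i\oplus(\dlog w\wedge N^{i-1}).
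\]
For $\phi\in L$ define $\res_\phi:\Omega^i(X)\to\Omega^{i-1}(Y)$ to be zero on $N^i$ and to satisfy
\[
\res_\phi(f\,\dd w\wedge\eta)=\res(f\,\dd w)(\phi)\cdot\eta\qquad\text{for }f\in\cO(X),\ \eta\in\Omega^{i-1}(Y).
\]
This map is $C$-linear and commutes with evaluation at points of $T$.
\end{notation}

\begin{lemma}\label{leray}\
\begin{enumerate}[(i)]
\item The edge maps of the Leray spectral sequence of $\hO$ identify $H^i(Y,\cA(i))$ with $N^i$, and $H^{i-1}(Y,\cW(i-1))$ with $\Omega^i(X)/N^i$.
\item If $\eta\in N^i$ and $\dd\eta\in N^{i+1}$, then $\eta\in\Omega^i(Y)$.
\item The following square is cartesian:
\[
\begin{tikzcd}[column sep=large]
H^{i-1}(Y,\cR(i-1))\ar[r]\ar[d,"h"']&\Hom\big(L,H^{i-1}(Y,\Q_p(i-1))\big)\ar[d,"h"]\\
\Omega^i(X)/N^i\ar[r,"(\res_\phi)_\phi"]&\Hom\big(L,\Omega^{i-1}(Y)\big).
\end{tikzcd}
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Proposition \ref{relative}(i), the classes $1$ and $\kappa(w)$ define an isomorphism $\cA\oplus\cA(-1)[-1]\cong R\pi_*\hO$. So $M^i:=H^i(Y,\cA(i))$ embeds in $\Omega^i(X)$, and
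\[
M^i\oplus M^{i-1}\to\Omega^i(X),\qquad(\eta,\eta')\mapsto\eta+\dlog w\wedge\eta'
\]
is bijective. Now $M^i$ contains $N^i$, by cup product of $\cA(Y)=\cO(X)$ with $\Omega^i(Y)$. The displayed map is already bijective on $N^i\oplus N^{i-1}$. Hence $M^i=N^i$, and (i) follows.

(ii) The hypothesis says that $\partial/\partial w$ kills the coefficients of $\eta$. They lie in $\cO(Y)$ because $0\to\hO\to\cA\to\cW$ is exact.

(iii) The maps $\Omega^j(Y)\to N^j$ are injective for all $j$, so $H^j(Y,(\cA/\hO)(j))=N^j/\Omega^j(Y)$. The maps induced on cohomology by the lower row of Proposition \ref{relative}(ii) commute with cup product by forms on $Y$. They are therefore
\[
N^j/\Omega^j(Y)\xrightarrow{\ \dd\ }\Omega^{j+1}(X)/N^{j+1}\xrightarrow{(\res_\phi)_\phi}\Hom(L,\Omega^j(Y)).
\]
Here we used that $\Hom(L,-)$ is a countable product, so it commutes with cohomology. By (ii), the first map is injective for all $j$. Since $\dd=h\delta$, the same is true for the upper row. So both long exact sequences break into short exact sequences, with the same left-hand terms. This proves (iii).
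\end{proof}

\begin{prop}\label{step}
For all $d\ge0$, $i\ge0$ and $T$, the map $h:H^i(\Hh^d_C\times T,\Q_p(i))\to\Omega^i(\Hh^d_C\times T)$ is injective. If $d\ge1$, then
\begin{align}
P^i(X)\cap N^i&=P^i(Y),\label{cap}\\
P^i(X)+N^i&=\{\omega\in\Omega^i(X):\ \res_\phi\omega\in P^{i-1}(Y)\text{ for all }\phi\in L\}.\label{sum}
\end{align}
\end{prop}

\begin{proof}
For $d=0$, the map $h$ is the inclusion $\Cont(T,\Q_p)\subset\Cont(T,C)$ in degree $0$, and there is no higher cohomology. Let $d\ge1$, and assume that $h$ is injective on $Y$ in all degrees.

As $\pi^*$ is injective on forms, it is then injective on $H^*(Y,\Q_p)$. So the Leray spectral sequence of $\Q_p$, which has two rows, degenerates. With Lemma \ref{leray}(i) we get a commutative diagram with exact rows
\[
\begin{tikzcd}[column sep=small]
0\ar[r]&H^i(Y,\Q_p(i))\ar[r]\ar[d]&H^i(X,\Q_p(i))\ar[r]\ar[d,"h"]&H^{i-1}(Y,\cR(i-1))\ar[r]\ar[d]&0\\
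0\ar[r]&N^i\ar[r]&\Omega^i(X)\ar[r]&\Omega^i(X)/N^i\ar[r]&0.
\end{tikzcd}
\]
The left vertical map is injective, with image $P^i(Y)$. By Lemma \ref{leray}(iii), the right vertical map is injective, and its image consists of the classes whose residues all lie in $P^{i-1}(Y)$. The three assertions follow.
\end{proof}

\subsection{Topology and residues}

We abbreviate $P^i=P^i(\Hh^d_C)$.

\begin{cor}\label{closed}
The subspace $P^i\subset\Omega^i(\Hh^d_C)$ is closed. For every profinite set $T$, the map $h$ is an isomorphism $H^i(\Hh^d_C\times T,\Q_p(i))\cong\Cont(T,P^i)$.
\end{cor}

\begin{proof}
By functoriality, $P^i(\Hh^d_C\times T)\subset\Cont(T,P^i)$. We prove the following converse by induction on $d$:
\begin{quote}
if $\omega\in\Cont(T,\Omega^i(\Hh^d_C))$ maps a dense subset $T'\subset T$ into $P^i$, then $\omega\in P^i(\Hh^d_C\times T)$.
\end{quote}
The case $T'=T$, together with the injectivity of $h$, gives the second assertion. The case $T'=\mathbb N$, $T=\mathbb N\cup\{\infty\}$ gives the first.

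For $d=0$ the statement holds because $\Q_p$ is closed in $C$. Let $d\ge1$. By \eqref{sum} at the points of $T'$, each $\res_\phi\omega$ satisfies the hypothesis in dimension $d-1$, so it lies in $P^{i-1}(Y)$. By \eqref{sum} again, after subtracting an element of $P^i(X)$ we may assume $\omega\in N^i$. We have $\dd\omega=0$ on $T'$ by Lemma \ref{sandwich}, hence everywhere. So $\omega\in\Omega^i(Y)$ by Lemma \ref{leray}(ii). By \eqref{cap} at the points of $T'$, the form $\omega$ satisfies the hypothesis in dimension $d-1$. Thus $\omega\in P^i(Y)\subset P^i(X)$.
\end{proof}

\begin{cor}\label{functional}
Let $0\le i\le d$ and $\omega_0=\dlog z_d\wedge\dots\wedge\dlog z_{d-i+1}\in P^i$. There is a $C$-linear map $r:\Omega^i(\Hh^d_C)\to C$ that vanishes on exact forms and satisfies $r(P^i)\subset\Q_p$ and $r(\omega_0)=1$.
\end{cor}

\begin{proof}
Compose $i$ successive maps $\res_\phi$, each with $\phi(0)=1$, and evaluate the resulting function at a point of $\Hh^{d-i}(C)$. This sends $\omega_0$ to $1$. By \eqref{sum}, the composite of the residues sends $P^i$ into $P^0(\Hh^{d-i}_C)$, which consists of $\Q_p$-valued functions. The exact forms are a $C$-vector space contained in $P^i$. Their image is thus a $C$-subspace of $C$ contained in $\Q_p$, so it is zero.
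\end{proof}

\section{\textbf{Proof of the main theorem}}\label{conclusion}

It remains to find the image of $P^i$ in de Rham cohomology.

\subsection{Generalized Steinberg representations}\label{steinberg}

For $0\le i\le d$, let $Q_i\subset G$ be the stabilizer of a flag of subspaces of $(K^{d+1})^*$ of dimensions $1,\dots,i$. For a field $E$ of characteristic $0$, put
\[
\Sp_i(E)=\LC(G/Q_i,E)\Big/\sum\nolimits_{Q\supsetneq Q_i}\LC(G/Q,E),
\]
where $\LC$ denotes locally constant functions and $Q$ runs over parabolic subgroups. Put $\Sp_i(E)=0$ for $i>d$. These are admissible smooth representations of countable dimension. For $E=\Q_p$ or $K$, the weak dual $\Sp_i(E)^*$ is the space of all linear forms, with the topology of pointwise convergence. It is a Fr\'echet space.

\begin{fact}[{\cite[\S3, Theorem 1; \S4, Lemma 1]{SS}, \cite[Corollary 3.2]{GK}}]\label{SS}
The differentials of the complex of Fr\'echet spaces $\Omega^\bullet(\Hh^d_K)$ have closed image. Its $i$-th cohomology $H^i_{\rm dR}(\Hh^d_K)$ is isomorphic to $\Sp_i(K)^*$ as a $K[G]$-module.
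\end{fact}

Any such isomorphism is a homeomorphism; see Remark \ref{automatic}.

\begin{fact}[{Casselman; \cite[Chapter X, \S4]{BW}}]\label{irred}
For $0\le i\le d$, the representation $\Sp_i(\mathbb C)$ is irreducible.
\end{fact}

Embedding $\Q_p$ in $\mathbb C$ and using Schur's lemma, we see that $\Sp_i(\Q_p)$ is irreducible and that $\End_G(\Sp_i(\Q_p))=\Q_p$.

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{main}]
By Corollary \ref{closed}, the equivariant map $h$ identifies $H^i(\Hh^d_C,\Q_p(i))$ with the Fr\'echet space $P^i$, in the sense of Remark \ref{topology}. For $i>d$ every term of the diagram is zero. Assume $i\le d$, and put $\Pi=\Sp_i(\Q_p)$.

The functor $-\widehat\otimes_KC$ preserves strictly exact sequences of Fr\'echet spaces. So Fact \ref{SS} gives the lower row of the diagram, whose last term is
\[
H^i_{\rm dR}(\Hh^d_C)\cong\Sp_i(K)^*\widehat\otimes_KC=\Hom_{\Q_p}(\Pi,C),
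\]
with the topology of pointwise convergence. By Lemma \ref{sandwich} and Corollary \ref{closed}, $P^i$ is the preimage in $\Omega^i(\Hh^d_C)^{\dd=0}$ of a closed $G$-stable $\Q_p$-subspace $V\subset\Hom_{\Q_p}(\Pi,C)$. We claim that $V=\lambda\Pi^*$ for some $\lambda\in K^\times$.

By Jacobson's density theorem, every $\Q_p$-linear endomorphism of $\Pi$ agrees on any given finite-dimensional subspace with an element of $\Q_p[G]$. Since $V$ is closed and $G$-stable, it is stable under precomposition with all endomorphisms of $\Pi$. Using the endomorphisms $y\mapsto\mu(y)x$, we find
\begin{equation}\label{rankone}
v(x)\,\mu\in V\qquad\text{for all }v\in V,\ x\in\Pi,\ \mu\in\Pi^*.
\end{equation}
The map $r$ of Corollary \ref{functional} induces a $C$-linear form on $\Hom_{\Q_p}(\Pi,C)$ with $r(V)\subset\Q_p$. The class $v_0\in V$ of $\omega_0$ satisfies $r(v_0)=1$. As $\omega_0$ is defined over $K$, we have $v_0\in\Hom_{\Q_p}(\Pi,K)=K\otimes_{\Q_p}\Pi^*$. Hence there are $\mu_0\in\Pi^*$ with $r(\mu_0)\ne0$, and $x_0\in\Pi$ with $\lambda:=v_0(x_0)\in K^\times$.

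By \eqref{rankone}, $\lambda\Pi^*\subset V$; in particular $\lambda\,r(\mu_0)\in\Q_p^\times$. For any $v\in V$ and $x\in\Pi$, \eqref{rankone} also gives $v(x)\,r(\mu_0)\in\Q_p$, so $v(x)\in\lambda\Q_p$. This proves the claim.

Multiply the isomorphism of Fact \ref{SS} by $\lambda^{-1}$. The lower row remains $G\times\GK$-equivariant because $\lambda\in K$, and $P^i$ is now the preimage of the closed subspace $\Sp_i(\Q_p)^*$ of $\Sp_i(K)^*\widehat\otimes_KC$. The upper row is thus the pullback of the lower row to this subspace. It is therefore strictly exact and equivariant, and the vertical maps are closed embeddings.
\end{proof}

We still have to justify the sentence following Fact \ref{SS}.

\begin{rem}\label{automatic}
Let $J\subset G$ be a compact open subgroup. It has finitely many topological generators $g_1,\dots,g_m$. The kernel of $H^i_{\rm dR}(\Hh^d_K)\cong\Sp_i(K)^*\to(\Sp_i(K)^J)^*$ is $\sum_k(g_k-1)H^i_{\rm dR}(\Hh^d_K)$. This is the image of a continuous map of Fr\'echet spaces and has finite codimension, so it is closed. Letting $J$ shrink, we see that $H^i_{\rm dR}(\Hh^d_K)\to\Sp_i(K)^*$ is continuous. By the open mapping theorem it is a homeomorphism.
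\end{rem}

\end{document}
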